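\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\calP{\mathcal P}
\def\fg{\mathfrak g}
\def\fsl{\mathfrak{sl}}
\def\La{\Lambda}
\def\ch{\mathrm{ch}}
\def\Waff{W_{\mathrm{aff}}}

\begin{document}

\title[Stability for torus knots in rank two]{A short proof of the stability
conjecture for torus knots in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Vuong proved that the colored Jones polynomials of a torus
knot are cyclotomically stable along every ray of representations of a simple
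Lie algebra of rank $2$. We give a short proof of their theorem, with formulas
for the tails. We sum over weights rather than over the summands of a plethysm,
and we replace the computation of the lowest degree by a bound that needs no
explicit partition function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stability of the colored Jones polynomial}

The aim of this note is to reprove the main theorem of \cite{GV} with very
little computation. The subject began with the observation of Dasbach and Lin
\cite{DL} that the extreme coefficients of the colored Jones polynomial of an
alternating knot settle down as the color grows. Garoufalidis and L\^e
\cite{GL} proved this to all orders. For Lie algebras of higher rank the
coefficients may oscillate or grow with the color, and Garoufalidis and Vuong
introduced a notion of stability that allows for both.

\subsection{$c$-stability}

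A \emph{quasi-polynomial} of period $M$ is a function on $\BN=\{0,1,\dots\}$
that is polynomial on each residue class modulo $M$. The integer-valued ones
form a ring $\calP$. The \emph{degree} $\delta^*(f)$ of a series $f$ in
(possibly fractional) powers of $q$ is its lowest exponent, and $O(q^m)$ stands
for a series with no exponent below $m$. A sequence of series tends to $0$ if
its degrees tend to $+\infty$.

\begin{definition}[{\cite[Def.~1.3]{GV}}]
\label{def.c}
A sequence $f_n(q)\in\BZ((q))$ is \emph{$c$-stable} if there are
$\Phi_j(n,q)\in\calP((q))$, $j\in\BN$, such that for each $k\in\BN$
\[
\lim_{n\to\infty}q^{-k(n+1)}\Big(q^{-\delta^*(f_n)}f_n(q)
-\sum_{j=0}^k\Phi_j(n,q)\,q^{j(n+1)}\Big)=0 .
\]
We record its \emph{tail} as $\sum_j\Phi_j(n,q)(qx)^j$, so that $x$ stands for
$q^n$, as it does in the examples of \cite{GV}.
\end{definition}

Let $J^{\fg}_{K,\lambda}(q)\in\BZ[q^{\pm1}]$ be the invariant of a $0$-framed
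knot $K$ colored by the irreducible representation $V_\lambda$ of a simple Lie
algebra $\fg$. It is normalized to be $1$ on the unknot, with $q$ as in
\cite{Le}.

\begin{conjecture}[\cite{GV}]
\label{conj.1}
For all $K$, $\fg$ and dominant $\lambda$, the sequence
$(J^{\fg}_{K,n\lambda}(q))$ is $c$-stable.
\end{conjecture}

\subsection{Our results}

We give a new proof of the following.

\begin{theorem}[{\cite[Thm.~1.6]{GV}}]
\label{thm.1}
If $K$ is a torus knot and $\fg$ has rank $2$, then
$(J^{\fg}_{K,n\lambda}(q))$ is $c$-stable for every dominant weight $\lambda$.
\end{theorem}

The tails are given in Theorem \ref{thm.tail}. As in \cite{GV}, a torus knot
means $T(a,b)$ with $0<a<b$ coprime, its chirality being fixed by Equation
\eqref{eq.JR}. If $a=1$ or $\lambda=0$ the sequence is constant, so we fix
$a\geq2$ and consider nonzero rays only.

The original proof describes the support of a plethysm as a set of lattice
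points in a polytope and estimates the points that are missing from it. It then
finds the lowest term from closed formulas for the Kostant partition functions
of $A_2$, $B_2$ and $G_2$. We need none of this. Our proof has two steps.
\begin{itemize}
\item[(a)] Written as a sum over the weights of $V_{n\lambda}$, the numerator
of the Jones--Rosso formula depends on $n$ only through the weight
multiplicities. Up to $O(q^{\epsilon n^2})$, it is therefore a theta series
with quasi-polynomial coefficients.
\item[(b)] It remains to show that this series is not zero, and for that any
bound on the degree of the numerator will do. We get one from the
Frobenius--Schur indicator if $a=2$, from a reflection argument if $a$ is at
least the Coxeter number, and from multiplying vectors of a few small
representations in between.
\end{itemize}
One family escapes (b): $\fg=A_2$, $a=2$ and $V_\lambda$ not self-dual. There
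the numerator is a sum over a rectangle, and stability can be read off from it.

Several ingredients are known. The use of \cite{St} to obtain
quasi-polynomials comes from \cite{GV}, as does the remark that the trivial
representation, when it occurs, gives the lowest term. Summing over weights is
Morton's device for $\fsl_2$ \cite{Mo}, carried to higher rank by Kanade
\cite{Ka1,Ka2}. For large $a$, Kanade also located the lowest term, using
$\mathcal W$-algebras in the simply-laced types \cite{Ka2}; Section
\ref{sub.large} does this by the standard alcove argument. The cancellation in
Lemma \ref{lem.string} appears for $\fsl_r$ in \cite{Ka1}, and is the simplest
case of the link between plethysm and branching studied by Lecouvey \cite{Lec}.
The second plethysm for $A_2$ was computed in \cite{GMV}. Multiplying highest
weight vectors is a classical method of invariant theory.

\section{The colored Jones polynomial of a torus knot}

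\subsection{Lie algebra notation}

Let $\La\supset\La_r$ be the weight and root lattices, $\La^+$ the dominant
weights, $\lambda_i$ the fundamental weights, $W$ the Weyl group and $\rho$ the
half sum of the positive roots. Short roots have squared length $2$, so $\La_r$
is even and $(\La,\La_r)\subset\BZ$. Put $\alpha^\vee=2\alpha/(\alpha,\alpha)$.
For $\alpha>0$ the integers $(\rho,\alpha^\vee)$ lie between $1$ and $h-1$,
where $h$ is the Coxeter number. In rank $2$ they are
\begin{equation}
\label{eq.heights}
A_2:\ 1,1,2,\qquad B_2:\ 1,1,2,3,\qquad G_2:\ 1,1,2,3,4,5 .
\end{equation}
Let $m_\lambda^\nu$ be the multiplicity of the weight $\nu$ in $V_\lambda$. We
define $\ch_\mu$ by Weyl's character formula for \emph{every} $\mu\in\La$. Then
$\ch_{\sigma\cdot\mu}=(-1)^\sigma\ch_\mu$, where
$\sigma\cdot\mu=\sigma(\mu+\rho)-\rho$.

\subsection{The Jones--Rosso formula}

Let $\psi_a$ be the Adams operation $e^\nu\mapsto e^{a\nu}$, and write
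$\psi_a(\ch_\lambda)=\sum_{\mu\in\La^+}m^\mu_{\lambda,a}\ch_\mu$. By \cite{RJ},
\begin{equation}
\label{eq.JR}
J^{\fg}_{T(a,b),\lambda}(q)=\frac{\theta_\lambda^{-ab}}{d_\lambda}
\sum_{\mu\in\La^+}m^\mu_{\lambda,a}\,d_\mu\,\theta_\mu^{b/a},
\end{equation}
where $\theta_\mu=q^{(\mu,\mu+2\rho)/2}$ and
$d_\mu=q^{-(\mu,\rho)}\prod_{\alpha>0}
(1-q^{(\mu+\rho,\alpha)})/(1-q^{(\rho,\alpha)})$. For any $\mu\in\La$ put
\[
E(\mu)=\frac b{2a}(\mu,\mu)+\Big(\frac ba-1\Big)(\mu,\rho),\qquad
\tau_\mu=q^{E(\mu)}\prod_{\alpha>0}\big(1-q^{(\mu+\rho,\alpha)}\big).
\]
Then \eqref{eq.JR} reads
\begin{equation}
\label{eq.N}
J^{\fg}_{T(a,b),\lambda}(q)=
\frac{q^{-\frac{ab}2(\lambda,\lambda)-(ab-1)(\lambda,\rho)}}
{\prod_{\alpha>0}(1-q^{(\lambda+\rho,\alpha)})}\,N_\lambda,
\qquad N_\lambda=\sum_{\mu\in\La^+}m^\mu_{\lambda,a}\,\tau_\mu .
\end{equation}
Expand the product in $\tau_\mu$ by Weyl's denominator formula and complete the
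square. With $\kappa=-(b-a)^2(\rho,\rho)/(2ab)$, the result is
\begin{equation}
\label{eq.gauss}
\tau_\mu=q^{\kappa}\sum_{\sigma\in W}(-1)^\sigma
q^{\frac b{2a}\left|\sigma(\mu+\rho)-\frac ab\rho\right|^2}.
\end{equation}
Hence $\tau_{\sigma\cdot\mu}=(-1)^\sigma\tau_\mu$. So the linear map that sends
$\ch_\mu$ to $\tau_\mu$ for dominant $\mu$ does so for all $\mu$. It sends
$\psi_a(\ch_\lambda)$ to $N_\lambda$.

\begin{lemma}
\label{lem.weights}
We have $\psi_a(\ch_\lambda)=\sum_\nu m_\lambda^\nu\,\ch_{a\nu}$, and hence
$N_\lambda=\sum_\nu m_\lambda^\nu\,\tau_{a\nu}$.
\end{lemma}

\begin{proof}
Since $m_\lambda^{\sigma\nu}=m_\lambda^\nu$, the product of
$\sum_\nu m_\lambda^\nu e^{a\nu}$ with the Weyl denominator
$\sum_\sigma(-1)^\sigma e^{\sigma\rho}$ equals
$\sum_\nu m_\lambda^\nu\sum_\sigma(-1)^\sigma e^{\sigma(a\nu+\rho)}$.
\end{proof}

When $a<h$, most of this sum cancels.

\begin{lemma}
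\label{lem.string}
Let $\gamma$ be a root with $(\rho,\gamma^\vee)=a$. Let $k_\lambda^\nu$ be the
dimension of the space of vectors of weight $\nu$ in $V_\lambda$ killed by the
root vector $e_\gamma$. Then
$\psi_a(\ch_\lambda)=\sum_\nu k_\lambda^\nu\,\ch_{a\nu}$, and hence
$N_\lambda=\sum_\nu k_\lambda^\nu\,\tau_{a\nu}$.
\end{lemma}

\begin{proof}
Let $\sigma_\gamma$ be the reflection in $\gamma$. Under the $\fsl_2$ of
$\gamma$, the module $V_\lambda$ splits into strings with weights
$\nu,\nu-\gamma,\dots,\sigma_\gamma\nu$, and $k_\lambda^\nu$ counts the strings
with top $\nu$. The map $\xi\mapsto\sigma_\gamma\xi-\gamma$ reverses the list
$\nu-\gamma,\dots,\sigma_\gamma\nu$. It also changes the sign of $\ch_{a\xi}$,
because $a(\sigma_\gamma\xi-\gamma)=\sigma_\gamma\cdot(a\xi)$. So only the top
of each string survives in Lemma \ref{lem.weights}.
\end{proof}

By $\fsl_2$ theory, $k_\lambda^\nu=m_\lambda^\nu-m_\lambda^{\nu+\gamma}$ if
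$(\nu,\gamma)\geq0$, and $k_\lambda^\nu=0$ otherwise.

\subsection{The degree of the numerator}

The following bound is proved in Section \ref{sec.degree}.

\begin{theorem}
\label{thm.degree}
Let $\fg$ have rank $2$ and let $\lambda\neq0$ be dominant. If $a\geq3$, or if
$V_\lambda$ is self-dual, then $\delta^*(N_{n\lambda})$ stays bounded as
$n\to\infty$.
\end{theorem}

Every representation of $B_2$ and $G_2$ is self-dual. So the only case left out
is $\fg=A_2$, $a=2$ and $\lambda=m_1\lambda_1+m_2\lambda_2$ with $m_1\neq m_2$.

\section{A lemma about stability}

\begin{lemma}
\label{lem.stable}
Let $G(n,x,q)=\sum c_{k,e}(n)\,x^kq^e$, where $k\in\BN$, the exponents
$e\in\frac1L\BZ$ are bounded below, and the $c_{k,e}\in\calP$ have a common
period $M$. Assume that
\begin{itemize}
\item[(i)] for each $n$, the exponents of $q$ in $G(n,x,q)$ are congruent
modulo $\BZ$;
\item[(ii)] $G(n,0,q)\neq0$ for $n\gg0$.
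\end{itemize}
Then the degree of $G(n,0,q)$ agrees for $n\gg0$ with a periodic function
$\delta(n)$. Suppose moreover that $f_n\in\BZ((q))$ satisfies
\[
f_n=q^{r_n}\big(G(n,q^n,q)+O(q^{\epsilon n^2})\big)\qquad(n\gg0)
\]
for some rational numbers $r_n$ and some $\epsilon>0$. Then $(f_n)$ is
$c$-stable with tail $q^{-\delta(n)}G(n,x,q)$.
\end{lemma}

\begin{proof}
On a residue class modulo $M$, each $c_{k,e}$ is either identically zero or
nonzero for $n\gg0$. Let $\delta(n)$ be the least $e$ for which $c_{0,e}$ is
not identically zero on the class of $n$. It exists by (ii), and it is the
degree of $G(n,0,q)$ for $n\gg0$. The terms with $k\geq1$ contribute
$O(q^{n-O(1)})$ to $G(n,q^n,q)$, so $\delta^*(f_n)=r_n+\delta(n)$ for $n\gg0$.

By (i) and the periodicity of $\delta$, we can write
$q^{-\delta(n)}G=\sum_jF_j(n,q)x^j$ with all $F_j\in q^{-B}\calP[[q]]$ for a
single integer $B$. For fixed $k$ and $n\gg0$ it follows that
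\[
q^{-\delta^*(f_n)}f_n-\sum_{j=0}^kF_j(n,q)\,q^{jn}=O\big(q^{(k+1)n-B}\big).
\]
Multiplying by $q^{-k(n+1)}$ leaves $O(q^{n-k-B})$. Thus Definition \ref{def.c}
holds with $\Phi_j=q^{-j}F_j$.
\end{proof}

\section{Stability of the weight multiplicity}

Let $p$ be the Kostant partition function, extended by zero to $\La$. Like any
vector partition function, it is piecewise quasi-polynomial \cite[Thm.~1]{St}.
Precisely, there are finitely many linear forms $\ell_i$ and a sublattice
$\La'\subset\La$ of finite index such that $p(\xi)$ is a polynomial in $\xi$
once the sign ($+$, $-$ or $0$) of each $\ell_i(\xi)$ and the class of $\xi$
modulo $\La'$ are fixed.

\begin{lemma}
\label{lem.mult}
Fix $\lambda\in\La^+$. There are a constant $C$ and quasi-polynomials
$t_\nu\in\calP$, $\nu\in\La$, with a common period, such that
\[
m^\nu_{n\lambda}=t_\nu(n)\qquad\text{whenever }n\geq C(1+|\nu|).
\]
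Moreover, $t_\nu(n)=0$ unless $\nu\in n\lambda+\La_r$.
\end{lemma}

\begin{proof}
Kostant's formula \cite{Ko} gives
\[
m^\nu_{n\lambda}=\sum_{\sigma\in W}(-1)^\sigma p(\xi_\sigma),\qquad
\xi_\sigma=n\,\sigma\lambda+\sigma\rho-\rho-\nu .
\]
If $\ell_i(\sigma\lambda)=0$, then $\ell_i(\xi_\sigma)$ does not depend on $n$.
Otherwise it has the sign of $\ell_i(\sigma\lambda)$ for $n\geq C(1+|\nu|)$,
with $C$ independent of $\nu$. The class of $\xi_\sigma$ modulo $\La'$ is
periodic in $n$, with period $[\La:\La']$. This gives $t_\nu$. A polynomial
that is eventually integral, or eventually zero, on an arithmetic progression
is so on the whole progression. The remaining assertions follow.
\end{proof}

\section{Proof of Theorem \ref{thm.1}}

Assuming Theorem \ref{thm.degree}, we prove the following precise form of
Theorem \ref{thm.1}. It is the counterpart of \cite[Thm.~6.2]{GV}. For $A_2$
the diagram automorphism preserves \eqref{eq.JR}, so we may assume
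$m_1\geq m_2$.

\begin{theorem}
\label{thm.tail}
Let $\fg$ have rank $2$ and let $\lambda=m_1\lambda_1+m_2\lambda_2\neq0$ be
dominant. Then $(J^{\fg}_{T(a,b),n\lambda}(q))$ is $c$-stable with tail
\[
q^{-\delta(n)}\,\frac{\Theta(n,x,q)}{D(x,q)},\qquad
D(x,q)=\prod_{\alpha>0}\big(1-x^{(\lambda,\alpha)}q^{(\rho,\alpha)}\big).
\]
Here $\delta(n)$ is periodic and equals the degree of $\Theta(n,0,q)$ for
$n\gg0$, and $\Theta$ is as follows.
\begin{itemize}
\item[(a)] If $a\geq3$ or $V_\lambda$ is self-dual, then
$\Theta=\sum_{\nu\in\La}t_\nu(n)\,\tau_{a\nu}$.
\item[(b)] If $\fg=A_2$, $a=2$ and $s=m_1-m_2>0$, then
$\Theta=\sum_{u,j}R_{u,j}(x,q)$. The sum is over the integers
$u\equiv ns\pmod2$ and $j\geq0$, with $j=0$ only if $m_2=0$, and
\begin{align*}
R_{u,j}(x,q)={}&x^{bsj}\,q^{\frac b2(u^2-2uj+4j^2)+(\frac b2-1)(u+2j)}\\
&\times(1-q^{2u-2j+1})(1-x^sq^{4j-u+1})(1-x^sq^{u+2j+2}).
\end{align*}
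\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq.N}, $J^{\fg}_{T(a,b),n\lambda}$ is a power of $q$ times
$N_{n\lambda}/D(q^n,q)$, and $D$ is a unit of $\BZ[[x,q]]$. So it suffices to
show that $\Theta$ satisfies the hypotheses on $G$ in Lemma \ref{lem.stable},
and that up to a power of $q$
\begin{equation}
\label{eq.approx}
N_{n\lambda}=\Theta(n,q^n,q)+O(q^{\epsilon n^2})\qquad(n\gg0).
\end{equation}
The lemma then applies to $G=\Theta/D$.

(a) By \eqref{eq.gauss}, every exponent in $\tau_{a\nu}$ is at least
$\frac{ab}2|\nu|^2-O(1+|\nu|)$, so the series $\Theta$ converges. By Lemmas
\ref{lem.weights} and \ref{lem.mult}, the sums $N_{n\lambda}$ and $\Theta$
differ only in terms with $|\nu|>n/C-1$. This gives \eqref{eq.approx}, with no
extra power of $q$. Since $\Theta$ does not involve $x$, Theorem
\ref{thm.degree} now gives (ii). For (i), only $\nu\in n\lambda+\La_r$
contribute, and $E(a\nu)=\frac{ab}2(\nu,\nu)+(b-a)(\nu,\rho)$ is constant
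modulo $\BZ$ on that coset.

(b) Write weights as triples modulo $(1,1,1)$, so that $\lambda=(m_1,0,-m_2)$.
Apply Lemma \ref{lem.string} with $\gamma=\rho=(1,0,-1)$. Use the interlacing
rule \cite[Thm.~8.1.1]{GW} to restrict from $GL_3$ to the $GL_2$ acting on the
first and third coordinates. It gives $k^\nu_{n\lambda}=1$ for
\[
\nu=(i,\ ns-i+j,\ -j),\qquad 0\leq i\leq nm_1,\quad 0\leq j\leq nm_2,
\]
and $k^\nu_{n\lambda}=0$ otherwise. With $u=2i-ns$ we have
$2\nu=(ns,ns,0)+(u,2j-u,-2j)$, and substitution gives
$\tau_{2\nu}=q^{E(ns\lambda_2)}R_{u,j}(q^n,q)$. Therefore
\[
q^{-E(ns\lambda_2)}N_{n\lambda}=
\sum_{\substack{-ns\leq u\leq n(m_1+m_2)\\ u\equiv ns\ (\mathrm{mod}\ 2)}}\
\sum_{0\leq j\leq nm_2}R_{u,j}(q^n,q).
\]
The form $u^2-2uj+4j^2$ is positive definite, so $\Theta$ converges. The terms
of $\Theta$ that are absent from this finite sum have $|u|>n$ or $j>n$, which
gives \eqref{eq.approx}. All exponents in $R_{u,j}$ are integers, which gives
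(i). Finally, put $e(u)=\frac b2u(u+1)-u$, which is positive for $u\neq0$. Then
$R_{u,0}(0,q)=q^{e(u)}-q^{e(-u-1)}$, while $R_{u,j}(0,q)=0$ for $j>0$. So
\[
\Theta(n,0,q)=(-1)^{ns}\sum_{u\in\BZ}(-1)^uq^{e(u)}=(-1)^{ns}+O(q).
\]
This gives (ii), with $\delta(n)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm.degree}}
\label{sec.degree}

Let $S_\lambda=\{\mu\in\La^+: m^\mu_{\lambda,a}\neq0\}$, a subset of
$a\lambda+\La_r$. Write $\mu\prec\mu'$ if $\mu'-\mu$ is a nonempty sum of
positive roots. For dominant $\mu$ we have $\tau_\mu=q^{E(\mu)}(1+O(q))$, and
for dominant $\mu\prec\mu'$ we have
\[
E(\mu')-E(\mu)=\Big(\mu'-\mu,\ \frac b{2a}(\mu+\mu')
+\Big(\frac ba-1\Big)\rho\Big)>0 .
\]
So \emph{if $S_\lambda$ has a least element $\mu$, then
$\delta^*(N_\lambda)=E(\mu)$}. In particular, $0\in S_\lambda$ implies
$\delta^*(N_\lambda)=0$.

We will also use the affine Weyl group $\Waff=W\ltimes\La_r$ of the dual root
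system. It is generated by the reflections in the \emph{walls}
$(v,\alpha^\vee)=k$, $k\in\BZ$. It permutes the alcoves simply transitively,
and the stabilizer of a point is generated by the reflections in the walls
through that point \cite[V.3, VI.2]{Bou}.

\subsection{The case $a=2$}
\label{sub.two}

Here $V=V_{n\lambda}$ is self-dual, so $V\otimes V$ has exactly one invariant
line. As $\psi_2(\ch\,V)=\ch\,S^2V-\ch\bigwedge^2V$, we get
$m^0_{n\lambda,2}=\pm1$. Thus $\delta^*(N_{n\lambda})=0$.

\subsection{The case $a\geq h$}
\label{sub.large}

By Lemma \ref{lem.weights} and \eqref{eq.gauss},
\[
N_{n\lambda}=q^\kappa\sum_{\nu\in n\lambda+\La_r}\ \sum_{\sigma\in W}
(-1)^\sigma m^\nu_{n\lambda}\,
q^{\frac{ab}2\left|\sigma(\nu+\rho/a)-\rho/b\right|^2}.
\]
Since $h\leq a<b$, neither $n\lambda+\rho/a$ nor $\rho/b$ lies on a wall. So
$\sigma(\nu+\rho/a)$ runs exactly once through a $\Waff$-orbit, and this orbit
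has one point in each alcove. A point separated from $\rho/b$ by a wall gets
strictly closer to $\rho/b$ when reflected in that wall. Hence the orbit has a
unique point $\sigma_0(\nu_0+\rho/a)$ nearest to $\rho/b$, namely the one in
the alcove of $\rho/b$.

The pair $(\sigma_0,\nu_0)$ depends only on the coset $n\lambda+\La_r$, so it
takes finitely many values. The weights of $V_{n\lambda}$ are the points of
that coset in the convex hull of $W(n\lambda)$, and these hulls exhaust the
space as $n\to\infty$. So $m^{\nu_0}_{n\lambda}>0$ for $n\gg0$. Then
$(\sigma_0,\nu_0)$ gives the lowest term of $N_{n\lambda}$, whose degree is
therefore bounded.

\subsection{The case $2<a<h$}

Now $\fg$ is $B_2$ or $G_2$. By \eqref{eq.heights}, exactly one positive root
$\gamma$ has $(\rho,\gamma^\vee)\in a\BZ$, and $(\rho,\gamma^\vee)=a$. With the
notation of Lemma \ref{lem.string}, let
\[
\Gamma=\{(\lambda,\nu)\in\La^+\times\La : k_\lambda^\nu>0\}.
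\]

\begin{lemma}
\label{lem.semigroup}
{\rm(a)} $\Gamma$ is closed under addition.

\noindent
{\rm(b)} If $(\lambda,\nu)\in\Gamma$, then $\mu+\rho\in W(a\nu+\rho)$ for some
$\mu\in S_\lambda$.
\end{lemma}

\begin{proof}
(a) By the Borel--Weil theorem, the $V_\lambda$ are the spaces of sections of
line bundles on the flag variety. Multiplication of sections
$V_\lambda\times V_{\lambda'}\to V_{\lambda+\lambda'}$ has no zero divisors,
and $\fg$ acts by derivations. So a product of nonzero weight vectors killed by
$e_\gamma$ is again such a vector, and the weights add.

(b) Suppose that $(\lambda,\nu),(\lambda,\nu')\in\Gamma$ and
$\sigma(a\nu+\rho)=a\nu'+\rho$. The element
$v\mapsto\sigma v+\sigma\nu-\nu'$ of $\Waff$ fixes $\rho/a$, and only one wall
passes through $\rho/a$. So $\sigma$ is $1$ or $\sigma_\gamma$. Both
$a\nu+\rho$ and $a\nu'+\rho$ pair positively with $\gamma$, so $\sigma=1$ and
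$\nu=\nu'$. Thus the $\ch_{a\nu}$ that occur in Lemma \ref{lem.string} are, up
to sign, distinct irreducible characters, and none of them cancels.
\end{proof}

It remains to look at a few small representations.

\smallskip\noindent
{\bf Case 1:} $G_2$ and $a=3,4,5$. Let $V_{\lambda_1}$ be the $7$-dimensional
representation. Then $V_{\lambda_2}$ is the adjoint representation, and
$S^kV_{\lambda_1}=V_{k\lambda_1}\oplus S^{k-2}V_{\lambda_1}$. This gives the
familiar weight multiplicities
\[
\begin{array}{|c|ccc|}\hline
 & V_{\lambda_2} & V_{2\lambda_1} & V_{3\lambda_1}\\ \hline
\text{zero weight} & 2&3&5\\
\text{short root} & 1&2&4\\
\text{long root} & 1&1&3\\ \hline
\end{array}
\]
Whichever root $\gamma$ is, $\Gamma$ contains $(\lambda_2,0)$, $(2\lambda_1,0)$
and $(3\lambda_1,0)$. By Lemma \ref{lem.semigroup}(a) it contains
$(n\lambda,0)$ for all $n\geq2$. So $0\in S_{n\lambda}$ and
$\delta^*(N_{n\lambda})=0$.

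\smallskip\noindent
{\bf Case 2:} $B_2$ and $a=3$. In the usual coordinates, $\lambda_1=(1,0)$,
$\lambda_2=(\frac12,\frac12)$, $\rho=(\frac32,\frac12)$ and $\gamma=(1,0)$. The
vector, spin and adjoint representations show that $\Gamma$ contains
\[
\big(\lambda_1,(0,\pm1)\big),\qquad
\big(\lambda_2,(\tfrac12,\pm\tfrac12)\big),\qquad (2\lambda_2,0).
\]
Write $n\lambda$ as a sum of copies of $\lambda_1$ and $2\lambda_2$ and at most
one $\lambda_2$. Choosing the signs suitably, we get $(n\lambda,\nu)\in\Gamma$
with $\nu$ equal to $0$, $(0,-1)$ or $(\frac12,-\frac12)$. Then $3\nu+\rho$ is
$(\frac32,\frac12)$, $(\frac32,-\frac52)$ or $(3,-1)$. By Lemma
\ref{lem.semigroup}(b), $S_{n\lambda}$ contains $0$, $(1,1)$ or
$(\frac32,\frac12)$.

Within a coset of $\La_r$, we have $y\preceq y'$ exactly when $y_1\leq y_1'$
and $y_1+y_2\leq y_1'+y_2'$. So the dominant weights of the two cosets satisfy
\[
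0\prec(1,0)\prec(1,1)\prec\text{all others},\qquad
(\tfrac12,\tfrac12)\prec(\tfrac32,\tfrac12)\prec\text{all others}.
\]
Hence $S_{n\lambda}$ has a least element, which is one of the five weights
displayed, and $\delta^*(N_{n\lambda})$ is bounded. Theorem \ref{thm.degree} is
proved, and with it Theorem \ref{thm.1}.\qed

\begin{remark}
Sections \ref{sub.two} and \ref{sub.large}, and the proof of Theorem
\ref{thm.tail}(a), make no use of the rank. So Conjecture \ref{conj.1} also
holds for $T(a,b)$ and any simple $\fg$, with the same formula for the tail,
when $a\geq h$, and when $a=2$ and $V_\lambda$ is self-dual.
\end{remark}

\section{Two tails for $A_2$}

We close by comparing Theorem \ref{thm.tail} with the examples of \cite{GV}.

\begin{example}
Let $a=2$ and $\lambda=\lambda_1$. Since $R_{-u-1,0}=-R_{u,0}$, the tail is
\[
(-1)^n\sum_{u\geq0}(-1)^uq^{\frac b2u^2+(\frac b2-1)u}\,
\frac{(1-q^{2u+1})(1-xq^{1-u})(1-xq^{u+2})}{(1-q)(1-qx)(1-q^2x)} .
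\]
Apart from the sign $(-1)^n$, this is the series of \cite[Sec.~9.1]{GV}.
\end{example}

\begin{example}
Let $\lambda=\rho$ and let $a$ be arbitrary. Write $\nu\in\La_r$ as an integer
triple with sum zero, and put $\|\nu\|=\max_i|\nu_i|$. Then
$t_\nu(n)=n+1-\|\nu\|$ and $\delta(n)=0$, so the tail is
\[
\frac1{(1-qx)^2(1-q^2x^2)}\sum_{\nu\in\La_r}\big(n+1-\|\nu\|\big)\,\tau_{a\nu}.
\]
For $a=4$, the coefficient of $n$ in the sum is the theta series of
\cite[Exercise~9.4]{GV}.
\end{example}

\end{document}
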